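\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim-star}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\Lc}{\mathcal{L}_{\mathrm{cnv}}}
\newcommand{\La}{\mathcal{L}_{\mathrm{alg}}}
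\newcommand{\cA}{\mathcal{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\monus}{\mathbin{\dot{-}}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\allowdisplaybreaks

\title[Weak second-order logic and convolution algebras]{Weak second-order logic and dividing lines in convolution algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when two discrete groups have elementarily equivalent convolution algebras, and which locally compact groups have a tame one. For discrete $G$ and $H$, we prove that $(\ell^1(G),*)\equiv(\ell^1(H),*)$ if and only if $G$ and $H$ have the same weak second-order theory. The corresponding statement holds for elementary substructures. Consequently, the theory of $(\ell^1(G),*)$ determines $G$ when $G$ is finitely presented, and computes true arithmetic when $G$ is infinite. We then prove that for every infinite locally compact group $G$, the formula $d(x*y,z)\monus\frac12$ has $\mathrm{TP}_2$ in $\Th(L^1(G),*)$, and that this theory has the strict order property and $\mathrm{IP}_n$ for all $n$. These results hold with or without the lattice operations, and they answer three questions of Berenstein, Gannon, and Song.
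\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Wendel \cite{We}, a locally compact group $G$ is determined by the isometric isomorphism type of the Banach algebra $L^1(G)$. One may ask how much of $G$ is determined by the continuous first-order theory of this algebra, and how complicated that theory is. Farah, Hart, and Sherman \cite[Proposition 6.2]{FHS} showed that $(\ell^1(\mathbb Z),*)$ is unstable, and Khanaki \cite[Example 11.2]{Kh1} that it has the strict order property. A systematic study was begun by Berenstein, Gannon, and Song \cite{BGS}, who regard $L^1(G)$ as a Banach lattice with a convolution product. They prove transfer theorems and $\mathrm{TP}_2$ theorems under various hypotheses on $G$. In this article, we replace both families of results by necessary and sufficient conditions.

We begin with transfer. For discrete groups, it is shown in \cite[Corollary 3.17, Theorems 3.22 and 3.27]{BGS} that $(\ell^1(G),*)\equiv(\ell^1(H),*)$ implies $G\equiv H$, that the converse holds for $\omega$-saturated groups, and that it fails in general. We prove that
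\[
(\ell^1(G),*)\equiv(\ell^1(H),*)\iff G\text{ and }H\text{ have the same weak second-order theory},
\]
together with the version for elementary substructures (Theorem \ref{thm:transfer}). The lattice operations may be kept or dropped. It follows that $\omega$-back-and-forth-equivalent groups have elementarily equivalent convolution algebras (Corollary \ref{cor:bf}). This answers \cite[Question 3.28]{BGS}; the analogue for group von Neumann algebras is due to Goldbring and Harrison-Trainor \cite{GHT}. It also follows that $\Th(\ell^1(G),*)$ determines $G$ among discrete groups when $G$ is finitely presented (Corollary \ref{cor:rigid}), and computes true arithmetic when $G$ is infinite (Corollary \ref{cor:arith}). The closest precedent is algebraic. Kharlampovich and Myasnikov \cite{KM} recover weak second-order logic in group rings of free groups and limit groups over infinite fields; see also \cite{KMS}. Their arguments rest on exact divisibility in these rings. Ours must tolerate small errors in norm, and they apply to every group.

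We then turn to dividing lines. In \cite[Theorems 4.8 and 4.26, Corollary 4.12]{BGS}, the formula $d(x*y,z)\monus\frac12$ is shown to have $\mathrm{TP}_2$ when $G$ has elements of unbounded order, and when $G$ is discrete and contains an infinite abelian subgroup or a suitable configuration of amenable subgroups. We prove that it has $\mathrm{TP}_2$, and that $d(x*y,y)$ has $\mathrm{IP}$, for \emph{every} infinite locally compact group. Moreover, the theory has $\mathrm{IP}_n$ for all $n$ and the strict order property (Theorem \ref{thm:wild}). This answers \cite[Questions 4.17 and 4.18]{BGS}, on amenable groups and Tarski monsters, and shows that $\Th(L^1(G),*)$ is stable, $\mathrm{NIP}$, $\mathrm{NTP}_2$, or $\mathrm{NSOP}$ exactly when $G$ is finite (Corollary \ref{cor:dichotomy}).

The proofs use no special subgroups. Every infinite group carries probability measures whose first convolution powers are almost disjoint (Lemma \ref{lem:powers}). These are finitary relatives of the classical measures with independent powers \cite[Chapter 5]{Ru}. Using them, we find one formula which approximates the distance to an arbitrary subset of a finitely supported order interval (Theorem \ref{thm:dist}). Here we use a Riesz product as a peak function, an idea of Drury \cite{Dr}, in a manner suggested by the long code tests of complexity theory \cite{BGSu}. Finally, we use this formula to quantify over finite subsets of $G$ (Theorem \ref{thm:code}). For non-amenable groups, this step borrows the random subproducts of computational group theory \cite{BCFLS}.

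\section{Preliminaries}

For continuous logic we follow \cite{BBHU}. The following conventions are in force throughout.

\begin{enumerate}
\item Scalars are real, $\nm{\cdot}$ is the $L^1$-norm, and $d(x,y)=\nm{x-y}$. The distance between two tuples is the sum of the distances between their coordinates. We write $r\approx_\epsilon s$ for $|r-s|<\epsilon$, and $r\monus s=\max\{r-s,0\}$.
\item $\Lc$ is the language of Banach lattices together with $*$, and $\La$ is its reduct without $\wedge$ and $\vee$. Terms may involve rational scalars. Variables and parameters range over the unit ball.
\item $\one_X$ is the characteristic function of $X$, and $\one_g=\one_{\{g\}}$. Juxtaposition of functions denotes the pointwise product, and $\langle f,h\rangle=\sum_g f(g)h(g)$.
\item A \textbf{finite mean} is a finitely supported positive element of $\ell^1(G)$ of norm one. The \textbf{signed atoms} are the elements of $\cA=\{\pm\one_g:g\in G\}$.
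\item $I(u)=\{x:|x|\le|u|\}$, and $I(\bar u)=\prod_j I(u_j)$. In $\ell^1(G)$ these sets are compact.
\item For a polynomial $P$, we write $\nm P$ for the sum of the absolute values of its coefficients. If $P=\sum c_lt^l$, then $P(\mu)=\sum c_l\mu^{*l}$, where $\mu^{*0}=\one_e$.
\end{enumerate}

\subsection{Bounded quantifiers}
Suppose that a formula $\alpha$ vanishes on a non-empty set $D$, and that $\dist(y,D)\le\alpha(y)$ for all $y$. If $\varpi$ is a continuous increasing modulus of continuity for $\varphi$, then $\inf_{y\in D}\varphi(y)=\inf_y(\varphi(y)+\varpi(\alpha(y)))$. Thus quantifiers over $D$ are abbreviations for formulas. In any $L^1(G)$ this applies to $I(u)$, since
\[
\dist(y,I(u))=\tfrac12(\nm{u+y}+\nm{u-y})-\nm u .
\]
It also applies to $\cA$, by the following lattice-free variant of \cite[Proposition 3.6]{BGS}.

\begin{lemma}
Let $G$ be discrete, and let
\[
\At(x)=1-2\nm x+\sup_{y\in I(x)}\big(\nm y+\min\{\nm{x-y},\nm{x+y}\}\big).
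\]
Then $\At$ vanishes on $\cA$, and $\dist(x,\cA)\le2\At(x)$ for all $x$.
\end{lemma}

\begin{proof}
If $x\in\cA$, then $I(x)=\{cx:|c|\le1\}$ and the supremum is $1$. In general, let $M=\max_g|x(g)|$. Choose signs $\varepsilon(g)$ one at a time so that $|\sum_g\varepsilon(g)|x(g)||\le M$. Then $y=\varepsilon x$ satisfies $\nm y=\nm x$ and $\nm{x\pm y}\ge\nm x-M$. Hence $\At(x)\ge1-M$, while $\dist(x,\cA)\le1+\nm x-2M\le2(1-M)$.
\end{proof}

Every formula constructed below is H\"older continuous, with constants that can be computed from its syntax. So bounded quantifiers can be eliminated effectively and independently of $G$.

\subsection{Weak second-order logic}
This is first-order logic in the language $\{\cdot\}$, extended by quantifiers over finite relations of every arity. We write $G\equiv_wH$ if $G$ and $H$ satisfy the same weak second-order sentences. For $G\le H$, we write $G\preceq_wH$ if they satisfy the same such sentences with parameters from $G$.

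Over infinite groups, this logic expresses arithmetic and the manipulation of finite sequences, uniformly in the group. Natural numbers are cardinalities of finite sets, compared by means of bijections, and sequences are functions on finite linear orders. See \cite[Section 3]{KMS}.

\begin{lemma}\label{lem:monadic}
Every weak second-order formula without free relation variables is effectively equivalent, over all infinite groups, to one whose relation variables are unary.
\end{lemma}

\begin{proof}
Let $R\subseteq G^k$ be finite, and let $X$ be the set of coordinates of its elements. Choose $y_{\bar r}\in G$, for $\bar r\in R$, so that the sets $Xy_{\bar r}$ are pairwise disjoint. Put $Y=\{y_{\bar r}:\bar r\in R\}$ and $Z_j=\{r_jy_{\bar r}:\bar r\in R\}$. Then
\[
R=\{\bar x\in X^k:\text{for some }y\in Y,\ x_jy\in Z_j\text{ for all }j\}.
\]
Conversely, the right side is finite for all finite $X,Y,\bar Z$.
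\end{proof}

\subsection{Cosets}
We will repeatedly use the following theorem of B.~H.~Neumann \cite{Ne}.

\begin{fact}\label{fact:neumann}
No group is a union of finitely many cosets of subgroups of infinite index.
\end{fact}

For fixed $b,c,b',c'\in G$, the set $\{x:bxc=b'xc'\}$ is either empty or a coset of the centralizer of $c'c^{-1}$. We let $\Delta$ be the FC-center of $G$, the normal subgroup of elements whose centralizers have finite index. Finitely generated subgroups of $\Delta$ have centers of finite index, so $\Delta$ is amenable. Thus $G/\Delta$ is infinite whenever $G$ is not amenable.

\section{Independent powers, definability of finite sets and transfer theorems}

All groups in this section are discrete. We first construct measures with almost disjoint powers. We use them to define distances to subsets of order intervals, and then finite subsets of $G$. The transfer theorem follows.

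\subsection{Independent powers}

\begin{lemma}\label{lem:powers}
Let $G$ be infinite, $X\subseteq G$ finite with $e\in X$, $L\in\mathbb N$, and $\eta>0$. There are a finite mean $\mu$ and sets $B_0,\dots,B_L\subseteq G$ such that $\mu^{*l}(B_l)\ge1-\eta$ and the sets $gB_l$, for $g\in X$ and $l\le L$, are pairwise disjoint. In particular,
\begin{equation}\label{eq:iso}
(1-2\eta)\nm P\le\nm{P(\mu)}\le\nm P\qquad\text{whenever }\deg P\le L.
\end{equation}
\end{lemma}

\begin{proof}
We first show that for each finite $E\subseteq G$ there is $a\in G$ such that, for all $b,c,b',c'\in E$,
\begin{equation}\label{eq:generic}
bac\ne b',\qquad\text{and}\qquad bac=b'ac'\ \Longrightarrow\ bc=b'c'.
\end{equation}
We must avoid finitely many points, and finitely many cosets which do not contain $e$. Let $H$ be the intersection of those underlying subgroups which have finite index ($H=G$ if there are none). The cosets of finite index in our list miss $H$. The remaining cosets and the points meet $H$, if at all, in cosets of infinite index in $H$. By Fact \ref{fact:neumann}, some $a\in H$ avoids them all.

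Choose $a_1,\dots,a_M$ successively, so that $a_j$ satisfies \eqref{eq:generic} for the set $E$ of products of at most $L+1$ elements of $X\cup\{a_1,\dots,a_{j-1}\}$. Let $\mu=\frac1M\sum_j\one_{a_j}$, and let $B_l$ consist of the products $a_{i_1}\cdots a_{i_l}$ with distinct indices. Then $\mu^{*l}(B_l)\ge1-L^2/M$, which is at least $1-\eta$ for large $M$.

Suppose that $ga_{i_1}\cdots a_{i_l}=g'a_{j_1}\cdots a_{j_m}$, with $g,g'\in X$, $l,m\le L$, and distinct indices on each side. By \eqref{eq:generic}, the largest index occurs on both sides, and deleting the corresponding factor preserves the equality. Repeating this gives $l=m$ and $g=g'$.
\end{proof}

\subsection{Defining distances}
For $k\ge1$, consider the $\La$-formulas
\begin{align*}
\theta_k(\bar x,y;\bar w,q)&=\sum_{j=1}^k\nm{w_j*y-x_j*y}+\nm{q*y-\tfrac14y}+(\tfrac12\monus\nm y),\\
\Theta_k(\bar x;\bar u,v,\bar w,q)&=\inf_{\bar x'\in I(\bar u)}\ \inf_{y\in I(v)}\Big(d(\bar x,\bar x')+33k\sqrt{\theta_k(\bar x',y;\bar w,q)}\Big).
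\end{align*}
The parameter $q$ will force $y$ to oscillate at one of finitely many frequencies, and $\bar w$ will convert each frequency into a prescribed tuple.

\begin{theorem}\label{thm:dist}
Let $G$ be infinite, let $u_1,\dots,u_k$ be finite means, let $K\subseteq I(\bar u)$ be non-empty, and let $\epsilon>0$. There are finitely supported $v,\bar w,q$ in the unit ball such that
\[
\Theta_k(\bar x;\bar u,v,\bar w,q)\approx_\epsilon\dist(\bar x,K)\qquad\text{for all }\bar x.
\]
\end{theorem}

\begin{proof}
Let $\Omega=\{(j,g):u_j(g)>0\}$ and $u(j,g)=u_j(g)$, so that $u$ has total mass $k$. We identify $\bar x\in I(\bar u)$ with the function $\phi\colon\Omega\to[-1,1]$ given by $x_j(g)=\phi(j,g)u_j(g)$. Then $d(\phi,\phi')=\sum_\omega u(\omega)|\phi(\omega)-\phi'(\omega)|$.

We may change $K$ slightly in the Hausdorff metric, so assume that $K=\{\phi_1,\dots,\phi_n\}$ is finite. Choose large distinct odd primes $N_1,\dots,N_n$, and put $N=\prod N_i$ and $\zeta_i=\exp(2\pi\sqrt{-1}/N_i)$. By the Chinese remainder theorem, after another slight change of $K$ there are integers $0\le a_\omega<N$ with $\phi_i(\omega)=\re\zeta_i^{a_\omega}$ for all $i$ and $\omega$. Thus
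\[
P_\omega(t)=\tfrac12(t^{a_\omega}+t^{N-a_\omega})\quad\text{satisfies}\quad P_\omega(\zeta_i^{\pm1})=\phi_i(\omega).
\]
Fix a small $\eta>0$. The constants in $O(\eta)$ below depend only on $k$. Let $U$ be the set of points $\zeta$ of the unit circle $\TT$ for which there is $i$ with $|P_\omega(\zeta)-\phi_i(\omega)|<\eta$ for all $\omega$. It is open and contains each $\zeta_i^{\pm1}$. Let
\[
Q_0(t)=\frac1{2N}\sum_{a=0}^{N-1}\Big(\prod_{i=1}^n(1+\re\zeta_i^a)-1\Big)t^a.
\]
The product is non-negative with average $1$, so $\nm{Q_0}\le1$. The roots of unity $\prod\zeta_i^{c_i}$, for $c\in\{-1,0,1\}^n$, are distinct. Expanding the product shows that $Q_0(\prod\zeta_i^{c_i})=2^{-1-\sum|c_i|}$ for $c\ne0$, and that $Q_0$ vanishes at the other $N$-th roots of unity. So $Q_0(\zeta_i^{\pm1})=\frac14$, and $|Q_0|\le\frac18$ at all other $N$-th roots of unity.

The powers of $(1+t^N)/2$ equal $1$ at the $N$-th roots of unity, and tend to $0$ uniformly on compact subsets of $\TT$ avoiding them. Multiplying $Q_0$ by a large power, we obtain a real polynomial $Q$ with
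\begin{equation}\label{eq:peak}
\nm Q\le1,\qquad Q(\zeta_i^{\pm1})=\tfrac14,\qquad |Q|\le\tfrac14+\eta-\tfrac18\one_{\TT\setminus U}\ \text{ on }\TT.
\end{equation}
Let $L_0=\max\{\deg Q,2N\}$, and let $L\ge L_0/\eta$ be a multiple of $N$. Apply Lemma \ref{lem:powers} to $X=\{e\}\cup\bigcup_j\supp u_j$, $L+L_0$, and $\eta$. Our parameters are
\[
v=\frac1L\sum_{l<L}\mu^{*l},\qquad q=Q(\mu),\qquad w_j=\sum_{g\in\supp u_j}u_j(g)\,\one_g*P_{(j,g)}(\mu).
\]
If $\bar x$ corresponds to $\phi$, then
\begin{equation}\label{eq:residual}
w_j*y-x_j*y=\sum_gu_j(g)\,\one_g*r_{(j,g)},\qquad\text{where }r_\omega=P_\omega(\mu)*y-\phi(\omega)y.
\end{equation}

\begin{claim-star}
For each $i$, there is $y\in I(v)$ with $\theta_k(\phi_i,y)=O(\eta)$.
\end{claim-star}

\begin{claimproof}
For $\zeta\in\TT$, the polynomial $Y_\zeta=\frac1L\sum_{l<L}\zeta^lt^l$ satisfies $\nm{t^aY_\zeta-\zeta^{-a}Y_\zeta}\le2a/L$. Let $Y=\frac1L\sum_{l<L}(\re\zeta_i^l)t^l$ be the average of $Y_\zeta$ over $\zeta=\zeta_i^{\pm1}$. If $P$ is $Q$ or some $P_\omega$, then $P(\zeta_i)=P(\zeta_i^{-1})$, and so $\nm{PY-P(\zeta_i)Y}\le2\eta$. Also $\nm Y\ge\frac1L\sum_{l<L}(\re\zeta_i^l)^2=\frac12$. By \eqref{eq:iso} and \eqref{eq:residual}, $y=Y(\mu)$ is as required.
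\end{claimproof}

\begin{claim-star}
Let $\phi\in I(\bar u)$ and $y\in I(v)$. Put $\delta=\dist(\phi,K)$ and $\theta=\theta_k(\phi,y)$. Then $\delta^2\le(33k)^2\theta+O(\eta)$.
\end{claim-star}

\begin{claimproof}
Since $\delta\le2k$, we may assume that $\theta\le\frac14$, and hence $\nm y\ge\frac14$. Write $y=hv$ with $h\colon G\to[-1,1]$. Let $W_l=\xi_l\cdots\xi_1$, where the $\xi_j$ are independent with law $\mu$. Let $\nu$ be the positive measure on $\TT$ with density
\[
\frac1L\,\EE\Big|\sum_{l<L}h(W_l)\zeta^l\Big|^2
\]
with respect to normalized Haar measure. Its mass is $\sum_gh(g)^2v(g)$, which lies between $\nm y^2\ge\frac1{16}$ and $1$. For $0\le a\le L_0$,
\[
\int\zeta^a\,d\nu=\frac1L\sum_{l<L-a}\EE[h(W_l)h(W_{l+a})],\qquad
\langle\mu^{*a}*y,h\rangle=\frac1L\sum_{l<L}\EE[h(W_l)h(W_{l+a})].
\]
These numbers differ by at most $\eta$. Therefore
\begin{equation}\label{eq:spectral}
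\Big|\int P\,d\nu\Big|\le\nm{P(\mu)*y}+\eta\nm P\qquad\text{whenever }\deg P\le L_0.
\end{equation}
Taking $P=\frac14-Q$ and using \eqref{eq:peak}, we find that
\begin{equation}\label{eq:outside}
\nu(\TT\setminus U)\le8\int(\tfrac14+\eta-\re Q)\,d\nu\le8\theta+O(\eta).
\end{equation}

Next, $|r_\omega|\le P_\omega(\mu)*v+v$, which is twice a convex combination of the $\mu^{*l}$ with $l\le L+L_0$. So the part of $r_\omega$ outside $B=\bigcup_lB_l$ has norm at most $2\eta$. Since the sets $gB$, for $g\in X$, are disjoint, \eqref{eq:residual} gives $\sum_\omega u(\omega)\nm{r_\omega}\le\theta+O(\eta)$. Now apply \eqref{eq:spectral} to $P=(P_\omega-\phi(\omega))^2$, for which $\nm{P(\mu)*y}\le2\nm{r_\omega}$. Summing over $\omega$, we obtain
\[
\int J\,d\nu\le2\theta+O(\eta),\qquad\text{where }J(\zeta)=\sum_\omega u(\omega)\re\big[(P_\omega(\zeta)-\phi(\omega))^2\big].
\]
If $\zeta\in U$, then for some $i$ the Cauchy--Schwarz inequality gives
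\[
J(\zeta)\ge\sum_\omega u(\omega)(\phi_i(\omega)-\phi(\omega))^2-4k\eta\ge\delta^2/k-4k\eta.
\]
Everywhere on $\TT$ we have $J\ge-4k\ge\delta^2/k-8k$. Integrating and using \eqref{eq:outside},
\[
\frac{\delta^2}{16k}\le\int J\,d\nu+8k\,\nu(\TT\setminus U)+4k\eta\le66k\theta+O(\eta).
\]
Since $16\cdot66<33^2$, the claim follows.
\end{claimproof}

The first claim gives $\Theta_k(\bar x)\le\dist(\bar x,K)+O(\sqrt\eta)$. The second claim and the triangle inequality give $\Theta_k(\bar x)\ge\dist(\bar x,K)-O(\sqrt\eta)$.
\end{proof}

\subsection{Defining finite sets of atoms}
Theorem \ref{thm:dist} does not apply directly to a large set of atoms, since such a set is not dominated by an element of the unit ball. We therefore attach to each atom a marker in a fixed order interval.

\begin{definition}
Let $F=\{g_1,\dots,g_n\}\subseteq G$, with the $g_i$ distinct and $n\ge1$. A formula $\kappa(x,m)$ with parameters \textbf{marks} $F$ if there are a finite mean $u$ and $m_1,\dots,m_n\in I(u)$ such that
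\begin{enumerate}
\item[(M1)] $\kappa(\one_{g_i},m_i)\le\frac1{200}$ for each $i$;
\item[(M2)] for each $m$, at most one $x\in\cA$ satisfies $\kappa(x,m)<\frac1{100}$, and such an $x$ is one of the $\one_{g_i}$.
\end{enumerate}
\end{definition}

In this subsection, Theorem \ref{thm:dist} is always applied with $\epsilon=\frac1{1000}$. We treat amenable and non-amenable groups separately.

\begin{lemma}\label{lem:amenable}
If $G$ is infinite and amenable, then every non-empty finite $F\subseteq G$ is marked by an instance of
\[
\kappa_1(x,m;f,\bar p)=\max\{\nm{x*f-m},\ \Theta_1(m;\bar p)\}.
\]
\end{lemma}

\begin{proof}
Choose a F\o lner set $X$ with $|g_iX\setminus X|\le\epsilon|X|$ for all $i$. Replacing $X$ by a disjoint union of right translates, we may assume that $2|X|^2\exp(-|X|/24)<1$. Let $u=\one_X/|X|$, and let $f$ be obtained by multiplying the values of $u$ by independent uniform signs.

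We claim that with positive probability, $\nm{x*f-f}\ge\frac1{12}$ for all $x\in\cA\setminus\{\one_e\}$. The norm is $2$ unless $x=\pm\one_g$ with $g\in XX^{-1}\setminus\{e\}$. For such an $x$, choose greedily at least $|X|/3$ points $a\in X$ for which the pairs $\{a,g^{-1}a\}$ are disjoint. At these points, the events $|(x*f-f)(a)|\ge1/|X|$ are independent, each of probability at least $\frac12$. By Hoeffding's inequality, the probability that fewer than a quarter of them occur is at most $\exp(-|X|/24)$. A union bound proves the claim.

Fix such an $f$. As $\cA$ is a group acting by isometries, $\nm{x*f-x'*f}\ge\frac1{12}$ for distinct $x,x'\in\cA$. Let $m_i=(\one_{g_i}*f)\one_X\in I(u)$, so that $\nm{\one_{g_i}*f-m_i}\le\epsilon$. Choose $\bar p$ by Theorem \ref{thm:dist} for the set $\{m_1,\dots,m_n\}$. Then (M1) holds. If $x\in\cA$ and $\kappa_1(x,m)<\frac1{100}$, then $\nm{x*f-\one_{g_i}*f}<\frac2{100}+2\epsilon<\frac1{12}$ for some $i$, and so $x=\one_{g_i}$. Two such atoms $x,x'$ satisfy $\nm{x*f-x'*f}<\frac2{100}$, and hence are equal.
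\end{proof}

Without F\o lner sets, we will multiply $x$ on both sides. This introduces an ambiguity by conjugation, which is removed by the next lemma.

\begin{lemma}\label{lem:pin}
Suppose that $G/\Delta$ is infinite and $F=\{g_1,\dots,g_n\}\subseteq G$. There is a non-empty finite set $R\subseteq G\setminus F\Delta$, whose elements are distinct modulo $\Delta$, such that every coset containing more than $\frac56$ of $R$ contains $F$.
\end{lemma}

\begin{proof}
For each $\varepsilon\in\{0,1\}^n$ in turn, let $w_\varepsilon=g_1^{\varepsilon_1}\cdots g_n^{\varepsilon_n}$. Choose $a,b,c$ with $ab^{-1}c=w_\varepsilon$ which are distinct modulo $\Delta$ from one another, from the elements of $F$, and from all earlier choices. To do so, first choose a suitable $a\notin w_\varepsilon\Delta$. Then $c=ba^{-1}w_\varepsilon\notin b\Delta$ for every $b$, and the other requirements exclude only finitely many classes for $b$. Let $R$ be the union of these $2^n$ triples.

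A coset $Hg$ containing more than $\frac56$ of $R$ contains more than half of the triples. Hence it contains $w_\varepsilon$ for more than half of the $\varepsilon$. For each $i$, it therefore contains $w_\varepsilon$ and $w_{\varepsilon'}$ for some $\varepsilon,\varepsilon'$ differing exactly in coordinate $i$. So $wg_iw^{-1}\in H$ for some $w\in\langle g_1,\dots,g_{i-1}\rangle$. By induction, $F\subseteq H$. Now $H$ contains every $w_\varepsilon$, and so $Hg=H$.
\end{proof}

Consider the formulas
\begin{align*}
\Lambda(x,s,t,b,y,y')&=\inf_{s'\in I(s),\,t'\in I(t)}\big(\nm{\tfrac12s'*b*t'-y}+\nm{\tfrac12s'*x*t'-y'}\big),\\
\kappa_2(x,m;\bar p,\bar p')&=\max\Big\{\Theta_1(m;\bar p),\ \inf_{s,t}\ \sup_{b,y,y'}\big(\Lambda\monus4\Theta_4(m,b,y,y';\bar p')\big)\Big\}.
\end{align*}

\begin{lemma}\label{lem:nonamenable}
If $G$ is not amenable, then every non-empty finite $F\subseteq G$ is marked by an instance of $\kappa_2$.
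\end{lemma}

\begin{proof}
Let $R$ be given by Lemma \ref{lem:pin}, and put $E_i=R\cup\{g_i\}$. We choose $c_1,\dots,c_{n-1}$ so that
\[
E_1\times\dots\times E_n\to G,\qquad(a_1,\dots,a_n)\mapsto a_1c_1a_2\cdots c_{n-1}a_n
\]
is injective. At stage $j$, we must avoid the solutions $c$ of finitely many equations $bca=b'ca'$, where $a,a'\in E_{j+1}$ are distinct. Since $a'a^{-1}\notin\Delta$, each solution set is empty or a coset of infinite index. So $c_j$ exists by Fact \ref{fact:neumann}.

Let $\rho=\one_R/|R|$ and $\rho_i=\frac12(\rho+\one_{g_i})$, and let
\[
u=\rho_1*\one_{c_1}*\rho_2*\dots*\one_{c_{n-1}}*\rho_n.
\]
Write $u=s_i*\rho_i*t_i$, where $s_i$ and $t_i$ are the products of the factors before and after $\rho_i$ (an empty product is $\one_e$). Let $S_i$ and $T_i$ be their supports. Multiplication is injective on $S_i\times E_i\times T_i$. Put $m_i=\frac12s_i*\one_{g_i}*t_i$. This is the restriction of $u$ to the event $a_i=g_i$. These events are independent and have probability $\frac12$, so $d(m_i,m_j)=\frac12$ for $i\ne j$.

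Let $K\subseteq I(u,\rho,u,u)$ consist of the tuples
\begin{equation}\label{eq:tuples}
\Big(m_i,\quad\beta\rho,\quad\tfrac12(\alpha s_i)*(\beta\rho)*(\gamma t_i),\quad\tfrac12(\alpha s_i)*\one_{g_i}*(\gamma t_i)\Big),
\end{equation}
where $1\le i\le n$, and $\alpha,\beta,\gamma$ are $\{\pm1\}$-valued functions on $S_i,R,T_i$ respectively. By Theorem \ref{thm:dist}, choose $\bar p$ for $\{m_1,\dots,m_n\}$ and $\bar p'$ for $K$.

For (M1), take $x=\one_{g_i}$, $s=s_i$, and $t=t_i$. As a function of $(b,y,y')$, the formula $\Lambda$ is $1$-Lipschitz, is at most $2$, and vanishes when $(m_i,b,y,y')\in K$. Points of $K$ with first coordinate other than $m_i$ are at distance at least $\frac12$ from $(m_i,b,y,y')$. Hence $\Lambda\le4\dist((m_i,b,y,y'),K)$, and $\kappa_2(\one_{g_i},m_i)\le4\epsilon<\frac1{200}$.

For (M2), suppose that $x=\varsigma\one_g$, where $\varsigma=\pm1$, and that $\kappa_2(x,m)<\frac1{100}$. Then $d(m,m_i)<\frac{11}{1000}$ for some $i$, and this $i$ is determined by $m$. It suffices to show that $x=\one_{g_i}$. There are $s,t$ such that, for every tuple $(m_i,b,y,y')$ as in \eqref{eq:tuples},
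\begin{equation}\label{eq:small}
\Lambda(x,s,t,b,y,y')<\tfrac1{100}+4\cdot\tfrac{12}{1000}<\tfrac1{12}.
\end{equation}
Enlarging $I(s)$ and $I(t)$ only decreases $\Lambda$, so we may assume that $s$ and $t$ are probability measures. Let $\sigma,r,\tau$ be independent, with laws $s,\rho,t$.

Fix $\alpha,\beta,\gamma$, and let $(b,y,y')$ be given by \eqref{eq:tuples}. For $\sigma_0\in S_i$, $r_0\in R$, and $\tau_0\in T_i$, put
\[
\chi(\sigma_0r_0\tau_0)=\alpha(\sigma_0)\beta(r_0)\gamma(\tau_0),\qquad\chi'(\sigma_0g_i\tau_0)=\alpha(\sigma_0)\gamma(\tau_0),
\]
and let $\chi$ and $\chi'$ vanish elsewhere. These functions are well defined by injectivity, and $\langle2y,\chi\rangle=\langle2y',\chi'\rangle=1$. Let $s'=hs$ and $t'=h't$ witness \eqref{eq:small}, where $|h|,|h'|\le1$. Pairing with $\chi$ and $\chi'$ gives
\[
\EE\Big[h(\sigma)h'(\tau)\big(\beta(r)\chi(\sigma r\tau)+\varsigma\chi'(\sigma g\tau)\big)\Big]>2-\tfrac16.
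\]
Since $|A+B|\le1+AB$ for $A,B\in[-1,1]$, it follows that
\[
\varsigma\,\EE\big[\beta(r)\chi(\sigma r\tau)\chi'(\sigma g\tau)\big]>\tfrac56.
\]
This inequality no longer mentions $h$ or $h'$, and we average it over all $\alpha,\beta,\gamma$. For fixed $\sigma,r,\tau$, the average of the expression in brackets is $1$ if
\begin{equation}\label{eq:event}
\sigma g\tau=\sigma_0g_i\tau_0\quad\text{and}\quad\sigma r\tau=\sigma_0r\tau_0\qquad\text{for some }(\sigma_0,\tau_0)\in S_i\times T_i,
\end{equation}
and it is $0$ otherwise. Hence $\varsigma=1$, and \eqref{eq:event} has probability greater than $\frac56$.

Fix values of $\sigma,\tau$ for which \eqref{eq:event} holds for more than $\frac56$ of the $r\in R$. The first equation determines $(\sigma_0,\tau_0)$ independently of $r$. So the coset $\{a:\sigma a\tau=\sigma_0a\tau_0\}$ contains more than $\frac56$ of $R$, and therefore contains $g_i$. Thus $\sigma g_i\tau=\sigma_0g_i\tau_0=\sigma g\tau$, and $g=g_i$.
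\end{proof}

To quantify over parameters, we also need to control the parameters which do not come from these constructions.

\begin{theorem}\label{thm:code}
There are $[0,1]$-valued $\La$-formulas $\In(x;\bar p)$ and $\Bad(\bar p)$ such that the following hold in $\ell^1(G)$, for every infinite group $G$.
\begin{enumerate}
\item If $\Bad(\bar p)<1$, then there is a finite set $F_{\bar p}\subseteq G$ such that $\In(\pm\one_g;\bar p)$ is $0$ for $g\in F_{\bar p}$ and is $1$ for $g\notin F_{\bar p}$.
\item Every finite subset of $G$ is $F_{\bar p}$ for some $\bar p$ with $\Bad(\bar p)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\bar p$ list the parameter variables of $\kappa_1$ and $\kappa_2$, together with new variables $u,o_1,o_2$. Define
\begin{align*}
\Eq(x,x')&=\tfrac12\min\{\nm{x-x'},\nm{x+x'}\},\\
\kappa(x,m)&=\min_{j\in\{1,2\},\ \varsigma=\pm1}\min\big\{1,\ (200\,\kappa_j(\varsigma x,m)\monus1)+\nm{o_j}\big\},\\
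\kappa^\circ(x)&=\inf_{m\in I(u)}\kappa(x,m),\\
\In(x;\bar p)&=\min\{1,\ 2\kappa^\circ(x)\monus\tfrac12\},\\
\Bad(\bar p)&=\min\{1,\ 4\Bad_1+4\Bad_2\},
\end{align*}
where
\begin{align*}
\Bad_1&=\sup_{x\in\cA}\min\{\kappa^\circ(x),\,1-\kappa^\circ(x)\},\\
\Bad_2&=\sup_m\sup_{x,x'\in\cA}\min\{1-\kappa(x,m),\,1-\kappa(x',m),\,\Eq(x,x')\}.
\end{align*}

Suppose that $\Bad(\bar p)<1$. Then $\kappa^\circ$ takes no value in $[\frac14,\frac34]$ on $\cA$, so $\In$ is $\{0,1\}$-valued there. It does not depend on the sign of $x$. Let $F_{\bar p}=\{g:\kappa^\circ(\one_g)<\frac14\}$, and for $g\in F_{\bar p}$ choose $m_g\in I(u)$ with $\kappa(\one_g,m_g)<\frac14$. Suppose that $F_{\bar p}$ is infinite. Since $I(u)$ is compact and $\kappa$ is uniformly continuous, there are distinct $g,g'\in F_{\bar p}$ with $\kappa(\one_{g'},m_g)<\frac34$. Then $\Bad_2>\frac14$, a contradiction. This proves (1).

For (2), the empty set is obtained from $o_1=o_2=\one_e$. Otherwise, mark the given set $F$ by an instance of $\kappa_j$, using Lemma \ref{lem:amenable} or Lemma \ref{lem:nonamenable}. Let $u$ be the associated mean, and put $o_j=0$ and $o_{3-j}=\one_e$. By (M1) and (M2), $\kappa^\circ(\pm\one_g)$ is $0$ for $g\in F$ and $1$ for $g\notin F$. Hence $\Bad_1=0$. Also $\Bad_2=0$ by (M2).
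\end{proof}

\subsection{Convolution equivalence is weak second-order equivalence}
We now translate in both directions. The first translation extends the one given for first-order formulas in \cite[Section 3.2]{BGS}.

\begin{proposition}\label{prop:up}
To each weak second-order formula $\varphi(\bar x)$ without free relation variables, one can effectively assign an $\La$-formula $\hat\varphi(\bar x)$ such that, for every infinite group $G$ and all $g_1,\dots,g_n\in G$,
\[
\hat\varphi^{\ell^1(G)}(\one_{g_1},\dots,\one_{g_n})=
\begin{cases}0&\text{if }G\models\varphi(\bar g),\\1&\text{otherwise.}\end{cases}
\]
If $\varphi$ is first-order, this also holds for finite $G$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:monadic}, we may assume that all relation variables are unary. Assign a tuple of variables $\bar p_X$ to each set variable $X$. Translate terms by replacing $\cdot$ with $*$, and translate formulas by
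\begin{align*}
(t=t')^\wedge&=\Eq(\hat t,\hat t'),&(t\in X)^\wedge&=\In(\hat t;\bar p_X),\\
(\neg\varphi)^\wedge&=1-\hat\varphi,&(\varphi\wedge\varphi')^\wedge&=\max\{\hat\varphi,\hat\varphi'\},\\
(\exists x\,\varphi)^\wedge&=\inf_{x\in\cA}\hat\varphi,&(\exists X\,\varphi)^\wedge&=\inf_{\bar p_X}\max\{\Bad(\bar p_X),\hat\varphi\}.
\end{align*}
All of these formulas are $[0,1]$-valued. We show by induction that the translation is correct whenever each group element $g$ is represented by $\one_g$ or $-\one_g$, and each finite set is represented as $F_{\bar p}$ with $\Bad(\bar p)<1$. Only the set quantifier needs comment. If $\exists X\varphi$ holds, then the infimum is $0$ by Theorem \ref{thm:code}(2). If it fails, then for each $\bar p_X$ either $\Bad(\bar p_X)=1$, or $\hat\varphi=1$ by Theorem \ref{thm:code}(1) and induction.
\end{proof}

\begin{proposition}\label{prop:down}
Let $G$ and $H$ be infinite. If $G\equiv_wH$, then $\ell^1(G)\equiv\ell^1(H)$ in $\Lc$. If $G\preceq_wH$, then $\ell^1(G)\preceq\ell^1(H)$ in $\Lc$.
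\end{proposition}

\begin{proof}
Code $f\in\mathbb Q[G]$ by finite sets $R^+,R^-\subseteq G^2$ and $\emptyset\ne Z\subseteq G$ with
\[
f(g)=\frac{|\{h:(g,h)\in R^+\}|-|\{h:(g,h)\in R^-\}|}{|Z|}.
\]
Code rational numbers similarly. After clearing denominators, equality, order, addition, and convolution are expressed by comparing cardinalities of definable finite sets of tuples. The same holds for the norm, because $\nm f=(|R^+|+|R^-|)/|Z|$ for a code in which no $g$ has two non-empty fibers. So $\mathbb Q[G]$, with its $\Lc$-operations and its norm into the ordered field $\mathbb Q$, is interpreted in weak second-order logic, uniformly in $G$.

Let $\Phi(\bar x)$ be an $\Lc$-formula whose connectives are $\max$ and rational affine functions. Such formulas are dense among all formulas \cite[Section 6]{BBHU}. By induction, the relation $\Phi^{\ell^1(G)}(\bar f)<r$ is uniformly weak second-order definable in codes for $\bar f\in\mathbb Q[G]$ and $r\in\mathbb Q$. Indeed, the connectives are handled by quantifying over $\mathbb Q$. Moreover, $\inf_y\Phi<r$ holds if and only if $\Phi<r$ for some $y$ in the unit ball of $\mathbb Q[G]$, since this ball is dense; and $\sup_y\Phi=-\inf_y(-\Phi)$.

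Applied to sentences, this proves the first assertion. If $G\preceq_wH$, then a code in $G$ is named by finitely many elements of $G$, and it codes the same function in $H$. So $\Phi$ has the same value in both algebras at tuples from $\mathbb Q[G]$. The second assertion follows by density.
\end{proof}

\begin{theorem}\label{thm:transfer}
For discrete groups $G$ and $H$, the following are equivalent:
\begin{enumerate}
\item $(\ell^1(G),*)\equiv(\ell^1(H),*)$ in $\Lc$;
\item $(\ell^1(G),*)\equiv(\ell^1(H),*)$ in $\La$;
\item $G\equiv_wH$.
\end{enumerate}
If $G\le H$, the same holds with $\preceq$ and $\preceq_w$ in place of $\equiv$ and $\equiv_w$.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). For infinite groups, Proposition \ref{prop:up} shows that (2) implies (3), and Proposition \ref{prop:down} shows that (3) implies (1). Suppose that one of the groups is finite. Each condition implies $G\equiv H$, by the last sentence of Proposition \ref{prop:up}. So each condition is equivalent to $G\cong H$, or to $G=H$ in the case of substructures.
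\end{proof}

Two groups are \textbf{$\omega$-back-and-forth equivalent} if, for each $n$, the second player wins the $n$-round Ehrenfeucht--Fra\"iss\'e game in which the moves are finite tuples. This holds for elementarily equivalent $\omega$-saturated groups, so the next result contains \cite[Theorem 3.22]{BGS}.

\begin{corollary}\label{cor:bf}
If $G$ and $H$ are $\omega$-back-and-forth equivalent, then $(\ell^1(G),*)\equiv(\ell^1(H),*)$.
\end{corollary}

\begin{proof}
In the usual induction on quantifier rank, answer a finite relation by playing the tuple of all its coordinates. This gives $G\equiv_wH$.
\end{proof}

\begin{corollary}\label{cor:rigid}
Let $G$ be finitely generated, with word problem definable in first-order arithmetic (for instance, finitely presented). For any discrete group $H$, we have $(\ell^1(G),*)\equiv(\ell^1(H),*)$ if and only if $G\cong H$.
\end{corollary}

\begin{proof}
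We may assume that both groups are infinite. Fix $n$ generators of $G$. The relation ``the word with G\"odel number $j$ evaluates at $x_1,\dots,x_n$ to $y$'' is weak second-order definable, by quantifying over the sequence of partial products. So one sentence says that there are $x_1,\dots,x_n$ which generate the group and satisfy exactly the relations of $G$. Now apply Theorem \ref{thm:transfer}.
\end{proof}

For example, $(\ell^1(F_2),*)\not\equiv(\ell^1(F_3),*)$, although the free groups $F_2$ and $F_3$ are elementarily equivalent \cite{KM2,Se}. Likewise $(\ell^1(\mathbb Z),*)\not\equiv(\ell^1(\mathbb Z\oplus\mathbb Q),*)$, although $\mathbb Z\equiv\mathbb Z\oplus\mathbb Q$. Thus elementary equivalence fails to transfer even between abelian groups.

\begin{corollary}\label{cor:arith}
There is a computable map from sentences of arithmetic to $\La$-sentences which, for every infinite discrete group $G$, sends true sentences to sentences of value $0$ in $\ell^1(G)$, and false sentences to sentences of value $1$.
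\end{corollary}

\begin{proof}
Express arithmetic in weak second-order logic and apply Proposition \ref{prop:up}.
\end{proof}

\begin{question}
Is there a counterpart of Theorem \ref{thm:transfer} for non-discrete groups? In particular, does $\Th(L^1(G),*)$ determine the dimension of a connected Lie group $G$?
\end{question}

\section{Dividing lines}

In this section, $G$ is a locally compact Hausdorff group with a left Haar measure, and $G_d$ is the same group with the discrete topology. We first move configurations from $\ell^1(G_d)$ to $L^1(G)$, and then exhibit the dividing lines.

\subsection{From discrete to locally compact groups}
The algebra $\ell^1(G_d)$ acts on $L^1(G)$ through left translations, and we write this action as $*$.

\begin{lemma}\label{lem:local}
Let $E\subseteq G$ be finite, $n\ge1$, and $\eta>0$. There are a positive $\psi\in L^1(G)$ of norm one and a compact neighborhood $V$ of $e$, with the sets $gV$ $(g\in E)$ pairwise disjoint, such that the following hold. Here $\pi f=\sum_{g\in E}(\int_{gV}f)\one_g\in\ell^1(G_d)$.
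\begin{enumerate}
\item $\nm{a*\psi}=\nm a$ for all $a\in\ell^1(G_d)$ supported in $E\cup E^2\cup\dots\cup E^n$.
\item If $1\le r\le n$ and $f_1,\dots,f_r$ lie in the unit ball and vanish outside $EV$, then
\[
\nm{f_1*\dots*f_r*\psi-\pi f_1*\dots*\pi f_r*\psi}\le\eta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be the normalized characteristic function of a compact neighborhood of $e$ whose left translates by $E\cup\dots\cup E^n$ are disjoint. This gives (1). The map $h\mapsto\one_h*\psi$ is norm continuous. So for small $V$, we have $\nm{\one_{h_1\cdots h_r}*\psi-\one_{g_1\cdots g_r}*\psi}\le\eta$ whenever $r\le n$, $g_j\in E$, and $h_j\in g_jV$. Integrating against $f_1(h_1)\cdots f_r(h_r)$ gives (2).
\end{proof}

For $a$ supported in $E$, let $\lambda a=a*(\one_V/\nm{\one_V})\in L^1(G)$. Then $\pi\lambda a=a$, and $\pi$ maps $I(\lambda a)$ onto $I(a)$.

\begin{proposition}\label{prop:poly}
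Let $G$ be infinite, let $\mathcal P\subseteq\mathbb R[t]$ be a finite set of polynomials of norm at most one, and let $n\ge1$ and $\epsilon>0$. There are $x_P,y_P$ in the unit ball of $L^1(G)$, for $P\in\mathcal P\cup\{0\}$, such that $y_0=0$ and
\[
\nm{x_{P_1}*\dots*x_{P_r}*y_Q-y_R}\approx_\epsilon\nm{P_1\cdots P_rQ-R}
\]
for all $0\le r\le n$ and $P_1,\dots,P_r,Q,R\in\mathcal P\cup\{0\}$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:powers} to $G_d$, with $\eta$ small and $L$ at least $n+1$ times the largest degree in $\mathcal P$. Apply Lemma \ref{lem:local} to $n+1$, $\eta$, and a finite set $E$ containing the supports of the $P(\mu)$. Put $x_P=\lambda P(\mu)$ and $y_P=x_P*\psi$. The left side is within $2\eta$ of $\nm{(P_1\cdots P_rQ-R)(\mu)}$. By \eqref{eq:iso}, this is within $4\eta$ of the right side.
\end{proof}

\begin{proposition}\label{prop:sharp}
There is an $\La$-formula $\Theta^\sharp(x;\bar p)$ with the following property. Let $G$ be infinite, $u\in\ell^1(G_d)$ a finite mean, $K_1,\dots,K_m\subseteq I(u)$ non-empty, and $\epsilon>0$. Then there are an isometry $\iota$ from $I(u)$ into the unit ball of $L^1(G)$ and parameters $\bar p_1,\dots,\bar p_m$ such that $\Theta^\sharp(x;\bar p_i)\approx_\epsilon\dist(x,\iota K_i)$ for all $x$ and $i$.
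\end{proposition}

\begin{proof}
In the displayed definitions of $\theta_1$ and $\Theta_1$, keep the bounded quantifiers and replace every norm $\nm T$, including the distance, by $\nm{T*\psi}$. Call the result $\Theta_1^\psi$, and put
\[
\Theta^\sharp(x;u,v,w,q,\psi)=\inf_{x'\in I(u)}\big(\nm{x-x'*\psi}+\Theta_1^\psi(x';u,v,w,q)\big).
\]
Fix a small $\eta$. By Theorem \ref{thm:dist}, choose $\bar c_i=(u,v_i,w_i,q_i)$ in $\ell^1(G_d)$ with $\Theta_1(\cdot\,;\bar c_i)\approx_\eta\dist(\cdot,K_i)$. Apply Lemma \ref{lem:local} with $n=2$ and with $E$ containing the supports of all the $\bar c_i$. Let $\iota a=a*\psi$ and $\bar p_i=(\lambda\bar c_i,\psi)$.

Let $x'\in I(\lambda u)$. Each norm in $\Theta_1^\psi(x';\lambda\bar c_i)$ is within $2\eta$ of the corresponding norm in $\Theta_1$, evaluated at the images under $\pi$. Moreover, $\pi$ maps the ranges of the quantifiers onto the corresponding ranges. So, up to an error $O(\sqrt\eta)$, the value of $\Theta^\sharp(x;\bar p_i)$ is
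\[
\inf_{a\in I(u)}\big(\nm{x-\iota a}+\dist(a,K_i)\big)=\dist(x,\iota K_i).\qedhere
\]
\end{proof}

\subsection{Every infinite group is wild}
We use the following definitions, from \cite{CT}, \cite{ChT}, and \cite{Kh2} respectively. Parameters may be tuples, and are taken from a saturated model.

\begin{definition}
Let $\varphi$ be a formula.
\begin{enumerate}
\item $\varphi(x;y)$ has $\mathbf{TP_2}$ if there are $k$ and an array $(b_{i,j})_{i,j<\omega}$ such that each row $\{\varphi(x;b_{i,j})=0:j<\omega\}$ is $k$-inconsistent, while $\{\varphi(x;b_{i,f(i)})=0:i<\omega\}$ is satisfiable for every $f\colon\omega\to\omega$.
\item $\varphi(x_0;x_1,\dots,x_n)$ has $\mathbf{IP}_n$ if there are $r<s$ with the following property. For every $m$ there are $a_{j,i}$ $(j\le n,\ i\le m)$ and $b_S$ $(S\subseteq[m]^n)$ such that $\varphi(b_S;a_{1,i_1},\dots,a_{n,i_n})$ is at most $r$ if $\bar\imath\in S$, and at least $s$ otherwise. We write $\mathrm{IP}$ for $\mathrm{IP}_1$.
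\item $\varphi(x;y)$ has the \textbf{strict order property}, $\mathbf{SOP}$, if there are $\epsilon>0$ and $(a_i,b_i)_{i<\omega}$ such that $\varphi(x;b_i)\le\varphi(x;b_{i+1})$ for all $x$ and $i$, and $\varphi(a_j;b_i)+\epsilon<\varphi(a_i;b_j)$ for $i<j$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:wild}
Let $G$ be an infinite locally compact group. Relative to $\Th(L^1(G),*)$, in either $\La$ or $\Lc$,
\begin{enumerate}
\item $d(x*y,z)\monus\frac12$ has $\mathrm{TP}_2$, and $d(x*y,y)$ has $\mathrm{IP}$;
\item $\nm{x_0*x_1*\dots*x_n}$ has $\mathrm{IP}_n$, for every $n\ge1$;
\item $\Theta^\sharp$ has $\mathrm{SOP}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We run the Chinese remainder construction of \cite[Corollary 4.12]{BGS} in $\mathbb R[t]$. Fix $k\ge2$ and distinct primes $N_1,\dots,N_k>k$. Let $N=\prod N_i$ and $L=8N$, and put
\[
F_i=\frac{N_i}L\sum_{0\le l<L,\ N_i\mid l}t^l.
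\]
For $0\le a,j<N$, the norm $\nm{t^aF_i-t^jF_i}$ is at most $2N/L=\frac14$ if $a\equiv j\pmod{N_i}$, and is $2$ otherwise. Apply Proposition \ref{prop:poly} to the polynomials $t^a$ and $t^jF_i$, with $n=1$ and $\epsilon=\frac14$. Put $b_i=y_{F_i}$ and $c_{i,j}=y_{t^jF_i}$ for $0\le j<k$.

For distinct $j,j'$ we have $d(c_{i,j},c_{i,j'})\ge\frac32$. By the triangle inequality, the conditions $d(x*b_i,c_{i,j})\le\frac12$ in a given row are therefore $2$-inconsistent. Given $j_1,\dots,j_k<k$, choose $0\le a<N$ with $a\equiv j_i\pmod{N_i}$ for all $i$. Then $d(x_{t^a}*b_i,c_{i,j_i})\le\frac12$ for all $i$. Compactness gives $\mathrm{TP}_2$. Moreover, $d(x_{t^a}*b_i,b_i)$ is at most $\frac12$ if $j_i=0$, and at least $\frac32$ if $j_i=1$. This gives $\mathrm{IP}$.

(2) Fix $m$. For each pair $\omega=(S,\bar\imath)$ with $\bar\imath\in S\subseteq[m]^n$, take new indeterminates $t_{\omega,1},\dots,t_{\omega,n}$, and put
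\[
A_{\omega,0}=\tfrac12(1-t_{\omega,1}\cdots t_{\omega,n}),\qquad A_{\omega,j}=\tfrac12(1+t_{\omega,j})\quad(1\le j\le n).
\]
In the product $A_{\omega,0}\cdots A_{\omega,n}$ exactly two terms cancel, so its norm is $1-2^{-n}$. In a proper subproduct nothing cancels, so its norm is $1$. Let $P_S$ be the product of the $A_{\omega,0}$ over the pairs $\omega$ with first entry $S$. Let $P_{j,i}$ be the product of the $A_{\omega,j}$ over the pairs $\omega=(S',\bar\imath')$ with $i'_j=i$. The norm is multiplicative on polynomials in disjoint sets of indeterminates. Hence
\[
\nm{P_SP_{1,i_1}\cdots P_{n,i_n}}=
\begin{cases}1-2^{-n}&\text{if }\bar\imath\in S,\\1&\text{otherwise.}\end{cases}
\]
All exponents here are at most $2$. So we may replace the indeterminates by $t,t^3,t^9,\dots$ without changing any of these norms. Now apply Proposition \ref{prop:poly} with $R=0$ and $\epsilon=2^{-n-2}$.

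(3) Fix $m$, and let $u$ be uniform on $2^m$ points of $G$. Multiplying $u$ by $m$ independent sign functions gives $f_1,\dots,f_m\in I(u)$ at pairwise distance $1$. Apply Proposition \ref{prop:sharp} to $K_i=\{f_i,\dots,f_m\}$ and $\epsilon=1/m$, and put $a_i=\iota f_i$. Then $\Theta^\sharp(x;\bar p_i)\le\Theta^\sharp(x;\bar p_{i+1})+2/m$ for all $x$. For $i<j$, we have $\Theta^\sharp(a_j;\bar p_i)\approx_{1/m}0$ and $\Theta^\sharp(a_i;\bar p_j)\approx_{1/m}1$. Compactness gives $\mathrm{SOP}$.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
For a locally compact group $G$, each of the following properties of $\Th(L^1(G),*)$ is equivalent to the finiteness of $G$: stability, $\mathrm{NIP}$, $\mathrm{NTP}_2$, $\mathrm{NSOP}$, and $\mathrm{NIP}_n$ for some $n$.
\end{corollary}

\begin{proof}
If $G$ is finite, then the unit ball is compact, and the theory has all of these properties. If $G$ is infinite, then it has none of them, by Theorem \ref{thm:wild}.
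\end{proof}

\end{document}
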